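# Comonads for generalised quantifiers beyond finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ó Conghaile and Dawar constructed a comonad whose Kleisli isomorphism relation is equivalence in $k$-variable logic with all $n$-ary generalised quantifiers. They asked whether linear-algebraic quantifiers admit such an account. Lichter, Pago and Seppelt showed that on graphs no comonad of finite rank provides one. We prove that, under mild side conditions, an equivalence relation on finite graphs is the Kleisli isomorphism relation of a comonad if and only if it is preserved by products. In particular, linear-algebraic logic does have a comonad on graphs. We also show that, over a suitable $k$-ary signature, $k$-variable linear-algebraic logic has no comonad of any rank.

## 1. Introduction

Signatures are finite and relational, morphisms are homomorphisms, and our categories include infinite structures. Graphs are undirected and may have loops. Our results on graphs also hold, with the same proofs, in the category of simple graphs.

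For a comonad $\mathbb T$, write $A\cong_{\mathbb T}B$ if $A$ and $B$ are isomorphic in its Kleisli category. We say that $\mathbb T$ *captures* an equivalence relation on a class of finite structures if that relation coincides with $\cong_{\mathbb T}$ on the class.

### Previous results

Extending the pebbling comonad [1], Ó Conghaile and Dawar [2] constructed a comonad $\mathbb H_{n,k}$ capturing equivalence in $\mathcal L^k_\infty(\mathcal Q_n)$, on structures expanded by an equality relation $I$. Here $\mathcal Q_n$ consists of *all* quantifiers of arity at most $n$. They asked for a similar account of the linear-algebraic logic $\mathrm{LA}^k(Q)$ of [3], where $Q$ is a set of primes. Equivalence in this logic is the invertible-map equivalence of [4].

Later general results concern comonads of finite rank.

- Such a comonad always captures a homomorphism indistinguishability relation (Reggio [5], following [6]).
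- Conversely, homomorphism indistinguishability over a class closed under disjoint unions and summands is captured by such a comonad (Abramsky, Jakl and Paine [7]). These relations are axiomatised in [8], where preservation by products is one of several conditions.
- For $k\ge6$ and $Q$ the set of all primes, no finite-rank comonad on graphs captures invertible-map equivalence (Lichter, Pago and Seppelt [9]).

These results leave the question of [2] undecided for arbitrary comonads.

### New results

All our equivalence relations contain isomorphism. The *sizes* of a finite structure are its number of elements and the number of tuples in each relation. Call $\equiv$ *size-preserving* if equivalent structures have the same sizes. Call it *multiplicative* if $A\equiv B$ implies $A\times Z\equiv B\times Z$ for every $Z$ in the class considered. For simple graphs, $Z$ is allowed to have loops. A *loop* of a structure is an element $a$ such that $(a,\dots,a)$ lies in every relation.

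**Theorem A.** In each of the following settings, a size-preserving equivalence relation $\equiv$ is captured by a comonad if and only if it is multiplicative.

1. The relation is defined on the finite $\sigma$-structures that have a loop, for any signature $\sigma$.
2. The relation is defined on all finite graphs, preserves odd girth, and satisfies $C+C\equiv D+D\Rightarrow C\equiv D$ for bipartite $C,D$.

Part 1 applies to $\mathcal L^k_\infty(\mathcal Q)$ for *every* family $\mathcal Q$ of generalised quantifiers that includes counting, vectorised or not, provided $k$ is at least the arity of $\sigma$.

**Theorem B.** For every $k\ge4$ and every nonempty set $Q$ of primes, some comonad on graphs captures $\mathrm{LA}^k(Q)$-equivalence. It can be chosen so that, for finite $A$ and $B$, a Kleisli morphism $A\to B$ exists exactly when Duplicator wins the existential $k$-pebble game from $A$ to $B$.

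Thus the finite-rank hypothesis cannot be removed from the theorems of [5] and [9].

**Theorem C.** Let $k\ge2$, and let $\sigma$ contain six $k$-ary symbols and a unary symbol. For no nonempty $Q$ does any comonad on $\sigma$-structures capture $\mathrm{LA}^k(Q)$-equivalence. This remains true if structures are first expanded by an equality relation $I$.

The relation in Theorem C is size-preserving and multiplicative, so Theorem A does not extend to all structures over all signatures.

Together, the theorems answer the existence question of [2] positively on graphs, and negatively if one asks for all signatures. Our comonads are built by transfinite recursion. We do not claim that their elements are plays of a game.

## 2. Comonads from tests

We use comonads in Kleisli form. Such a comonad consists of objects $\mathbb TA$, maps $\varepsilon:\mathbb TA\to A$, and coextensions $f^*:\mathbb TA\to\mathbb TB$ of maps $f:\mathbb TA\to B$. They satisfy $\varepsilon^*=\mathrm{id}$, $\varepsilon f^*=f$ and $(gf^*)^*=g^*f^*$.

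**Lemma 1** (cf. [10]). For every comonad $\mathbb T$ there is a product-preserving functor $h$ such that $A\cong_{\mathbb T}B$ if and only if $hA\cong hB$. In particular, $\cong_{\mathbb T}$ is multiplicative.

*Proof.* Let $hA$ be the presheaf $X\mapsto\mathrm{Hom}(\mathbb TX,A)$ on the Kleisli category, and apply the Yoneda lemma. For a comonad on simple graphs, this presheaf is defined even when $A$ has loops. ∎

A *test* is a pair $(F,\mathcal N)$, where $F$ is a structure and $\mathcal N$ is a set of equivalence relations on $F$. The *pattern* of a homomorphism $x:F\to A$ is
$$\mathrm{pat}(x)=\{\theta\in\mathcal N:\theta\subseteq\ker x\}.$$
A pair $(A,B)$ *passes* the test if there is a pattern-preserving bijection $\mathrm{Hom}(F,A)\to\mathrm{Hom}(F,B)$.

**Lemma 2.** For every set of tests there is a comonad $\mathbb T$ whose Kleisli morphisms $A\to B$ are the families, indexed by the tests, of functions
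$$\Phi:\mathrm{Hom}(F,A)\to\mathrm{Hom}(F,B)\quad\text{with}\quad\mathrm{pat}(x)\subseteq\mathrm{pat}(\Phi x).$$
They compose as functions. Hence $A\cong_{\mathbb T}B$ if and only if $(A,B)$ passes every test.

*Proof.* Let $\theta_x\subseteq\ker x$ be the equivalence relation generated by the members of $\mathrm{pat}(x)$. Put
$$\mathbb TA=\coprod_{(F,\mathcal N)}\ \coprod_{x:F\to A}F/\theta_x,$$
where quotients carry the image relations. Let $\hat x:F\to\mathbb TA$ be the quotient map onto the summand of $x$.

A homomorphism $f:\mathbb TA\to B$ amounts to a choice of homomorphisms $\Phi x=f\hat x$ with $\theta_x\subseteq\ker\Phi x$. This is the stated condition on patterns, and it implies $\theta_x\subseteq\theta_{\Phi x}$. We may therefore define
$$\varepsilon\hat x=x,\qquad f^*\hat x=\widehat{f\hat x}.$$
The three comonad laws and the description of composition follow by precomposing with each $\hat x$. Since $\mathbb TA$ maps to $A$, it is loopless whenever $A$ is. ∎

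When every $\mathcal N$ is empty, this is the discrete density comonad of [7].

## 3. The main construction

Fix a nonempty finite structure $P$. Let $\mathcal S$ be the class of finite structures $A$ admitting a homomorphism $P\to A$, and fix one such homomorphism $o_A$ for each. Let $\equiv$ be a size-preserving equivalence relation on $\mathcal S$.

A structure *over $P$* is a finite structure $E$ with a homomorphism $\pi:E\to P$. A product $E\times A$ lies over $P$ through its first factor. Let $\sim$ be the equivalence relation on structures over $P$ generated by isomorphisms over $P$ and the steps
$$E\times A\sim E\times B\qquad(A\equiv B\text{ in }\mathcal S).$$

**Proposition 3.** For each $C\in\mathcal S$ there is a test $(F,\mathcal N)$ such that:

- **(a)** there are homomorphisms $P\to F$ and $\pi:F\to P$, with $\mathrm{pat}(\pi)=\mathcal N$;
- **(b)** every pair $A\equiv B$ in $\mathcal S$ passes the test;
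- **(c)** if a finite $D$ has the same sizes as $C$ and $(C,D)$ passes the test, then $P\times C\sim P\times D$.

We first prove a finite lemma.

**Lemma 4.** Let $E,E'$ lie over $P$, and let $A_j\equiv B_j$ in $\mathcal S$ for $j<s$, where $s$ is finite. Suppose that
$$E\times B_0\times\dots\times B_{s-1}\longrightarrow E'\times A_0\times\dots\times A_{s-1},\qquad(e,\bar b)\mapsto(e',\bar a),$$
is an isomorphism over $P$ under which each $b_j$ is a function of $(e',a_0,\dots,a_{j-1})$. Then $E\sim E'$.

*Proof.* We use Lovász's theorem [11] over $P$: two structures over $P$ are isomorphic over $P$ if they receive equally many homomorphisms over $P$ from every structure $T$ over $P$. The usual proof applies. Möbius inversion over the quotients of $T$ within fibres gives equal numbers of injective homomorphisms, hence injective homomorphisms in both directions.

Induct on $s$; the case $s=0$ is trivial. Write $b_0=g(e')$. The map $g:E'\to B_0$ is a homomorphism, as one sees by setting $a_j=o_{A_j}\pi(e')$ and applying the inverse isomorphism. Let $E''$ be the induced substructure of $E'$ on which $g=o_{B_0}\pi$.

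Fix $T$ over $P$. For $y:T\to B_0$, let $n_y$ count the homomorphisms $f:T\to E'$ over $P$ with $gf=y$. The isomorphism gives
$$n_y\prod_{j\ge0}\hom(T,A_j)=\hom_P(T,E)\prod_{j\ge1}\hom(T,B_j).$$
The product on the left is nonzero because $T\to P\to A_j$. So $n_y$ is independent of $y$, and taking $y=o_{B_0}\pi$ shows that it equals $\hom_P(T,E'')$. Summing over $y$ and applying Lovász's theorem gives $E'\cong E''\times B_0$ over $P$.

Now restrict the original isomorphism to the elements with $b_0=o_{B_0}\pi(e)$. This gives
$$E\times B_1\times\dots\times B_{s-1}\cong(E''\times A_0)\times A_1\times\dots\times A_{s-1},$$
again of the required form. By induction, $E\sim E''\times A_0\sim E''\times B_0\cong E'$. ∎

### The test

The idea is to adjoin, for each $x:F\to A$ and each $B\equiv A$, a new independent coordinate with values in $B$. The set $\mathrm{Hom}(F,A)$ grows whenever $F$ does, so we index the coordinates by initial segments of $x$. This device is akin to the classical constructions of almost disjoint and independent families.

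A *link* is an ordered pair $A\equiv B$ in $\mathcal S$ with $|A|=|B|\ge2$. We take one representative of each isomorphism type. By recursion on $\xi<\omega_1$, define
$$F_{<\xi}=\coprod_{\eta<\xi}F_\eta,\qquad I_\xi=\{(A,B,y):(A,B)\text{ a link},\ y\in\mathrm{Hom}(F_{<\xi},A)\},$$
$$F_\xi=P\times C\times\prod_{(A,B,y)\in I_\xi}B.$$
Put $F=\coprod_{\xi<\omega_1}F_\xi$, with projections $\pi:F\to P$ and $c:F\to C$.

For a link $(A,B)$ and $x:F\to A$, let $\phi_{AB}(x):F\to B$ be the homomorphism that on $F_\xi$ is the projection to the coordinate $(A,B,x|_{F_{<\xi}})$. Let $\mathcal N$ consist of the equivalence relations $\theta\subseteq\ker\pi$ such that
$$\theta\subseteq\ker x\iff\theta\subseteq\ker\phi_{AB}(x)\tag{1}$$
for all links $(A,B)$ and all $x:F\to A$.

**Proof of (a) and (b).** Every factor of $F_0$ receives a homomorphism from $P$, so (a) holds.

Each $\phi_{AB}$ preserves patterns by (1). It is also injective: distinct maps differ on some $F_{<\xi}$, and distinct projections to $B$ differ because $|B|\ge2$. Apply the Schröder–Bernstein theorem to $\phi_{AB}$ and $\phi_{BA}$, one pattern at a time. This proves (b) for links. Equivalent one-element structures have the same sizes and hence are isomorphic.

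**Proof of (c).** Since $(C,D)$ passes, some $d:F\to D$ has the same pattern as $c$.

*Step 1: decoding $c$ from $d$.* Let $X$ be a set of homomorphisms with domain $F$. We define an equivalence relation $\theta[X]$ on $F$, relating only points of the same $F_\xi$, by recursion on $\xi$. Put
$$K_\xi[X]=\{(A,B,y)\in I_\xi:\theta[X]|_{F_{<\xi}}\subseteq\ker y\}.$$
Two points of $F_\xi$ are related if they agree under $\pi$, under every member of $X$, and in every coordinate of $K_\xi[X]$. By induction on $\xi$, enlarging $X$ refines $\theta[X]$ and enlarges each $K_\xi[X]$.

Say that $x$ is *known from $X$* if $\theta[X]\subseteq\ker x$. For a link $(A,B)$ and $x:F\to A$, the definitions give two facts.

- If $x$ is known, then $(A,B,x|_{F_{<\xi}})\in K_\xi[X]$ for all $\xi$, so $\phi_{AB}(x)$ is known.
- If $x$ is not known, then $(A,B,x|_{F_{<\xi}})\notin K_\xi[X]$ for all sufficiently large $\xi<\omega_1$.

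Define $X_\alpha=\{d\}\cup\{x_\beta:\beta<\alpha\}$ by transfinite recursion. If $\theta[X_\alpha]\notin\mathcal N$, the first fact shows that (1) fails from right to left. In that case choose a link $(A_\alpha,B_\alpha)$ and $x_\alpha:F\to A_\alpha$ such that $\phi_{A_\alpha B_\alpha}(x_\alpha)$ is known from $X_\alpha$ but $x_\alpha$ is not.

The $x_\alpha$ are distinct, so the process stops at an ordinal $\gamma$ with $\theta[X_\gamma]\in\mathcal N$. Then $\theta[X_\gamma]\in\mathrm{pat}(d)=\mathrm{pat}(c)$, so $c$ is known from $X_\gamma$.

*Step 2: $\gamma$ is finite.* Let $\delta=\min(\gamma,\omega\cdot|D|)$, a countable ordinal. By the second fact, there is a single $\xi<\omega_1$ such that, writing $K_\alpha=K_\xi[X_\alpha]$,
$$i_\alpha:=(A_\alpha,B_\alpha,x_\alpha|_{F_{<\xi}})\in K_{\alpha+1}\setminus K_\alpha\qquad(\alpha<\delta).\tag{2}$$

Fix $p_0\in P$. For $\alpha\le\delta$ we choose assignments $w_\alpha$ of values to the coordinates in $K_\alpha$, each extending the earlier ones. Let $\Omega_\alpha$ be the set of points of $F_\xi$ that lie over $p_0$ and extend $w_\alpha$. It is nonempty, and $c$ takes every value on it.

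The *$\alpha$-view* of a point $u$ is $(x(u))_{x\in X_\alpha}$. Let $n_\alpha$ be the number of $\alpha$-views occurring in $\Omega_\alpha$. Points of $\Omega_\alpha$ with equal $\alpha$-views are $\theta[X_\alpha]$-related.

Choose $w_0$ arbitrarily. Then $n_0\le|D|$.

Suppose $w_\alpha$ has been chosen. Since $\phi_{A_\alpha B_\alpha}(x_\alpha)$ is known from $X_\alpha$, the coordinate $i_\alpha$ is a function of the $\alpha$-view on $\Omega_\alpha$. Give this coordinate a value taken by the fewest views, as (2) permits, and extend arbitrarily to $w_{\alpha+1}$. Then
$$\text{at most }n_\alpha/|B_\alpha|\le n_\alpha/2\text{ different }\alpha\text{-views occur in }\Omega_{\alpha+1}.\tag{3}$$
The map $x_\alpha$ takes at most $|A_\alpha|=|B_\alpha|$ values, so $n_{\alpha+1}\le n_\alpha$.

At a limit $\lambda$, extend $\bigcup_{\alpha<\lambda}w_\alpha$ arbitrarily to $K_\lambda$. Finitely many points of $\Omega_\lambda$ with distinct $\lambda$-views have distinct $\alpha$-views for all sufficiently large $\alpha<\lambda$, and they lie in $\Omega_{\alpha+1}$. By (3) and induction, the sequence $(n_\alpha)$ is nonincreasing and
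$$n_\lambda\le n_\alpha/2\qquad(\alpha<\lambda,\ \lambda\text{ a limit}).\tag{4}$$

If $\delta=\omega\cdot|D|$, then $1\le n_\delta\le|D|/2^{|D|}$, which is false. So $\delta=\gamma$. Since $c$ is known from $X_\gamma$, we have $n_\gamma\ge|C|=|D|$. By (4), no limit stage occurs, so $\gamma$ is finite.

*Step 3: a finite isomorphism.* Map $P\times C\times B_0\times\dots\times B_{\gamma-1}$ homomorphically into $F_\xi$ as follows. Keep the first two entries $(p,c)$, put $b_\alpha$ in coordinate $i_\alpha$, and put $o_B(p)$ in every other coordinate $(A,B,y)$. Composing with $(\pi,d,x_0,\dots,x_{\gamma-1})$ gives a homomorphism over $P$,
$$P\times C\times\prod_{\alpha<\gamma}B_\alpha\longrightarrow P\times D\times\prod_{\alpha<\gamma}A_\alpha,\qquad(p,c,\bar b)\mapsto(p,d,\bar a).\tag{5}$$

By (2), $i_\beta\in K_\alpha$ exactly when $\beta<\alpha$. So the entries $p$, $d$ and $a_\beta,b_\beta$ for $\beta<\alpha$ determine the $\theta[X_\alpha]$-class. They therefore determine $b_\alpha$ when $\alpha<\gamma$, and $c$ when $\alpha=\gamma$.

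By induction, $b_\alpha$ is a function of $(p,d,a_0,\dots,a_{\alpha-1})$, and (5) is injective. Its two sides have the same sizes, so it is an isomorphism. Lemma 4 gives $P\times C\sim P\times D$. ∎

## 4. Proof of Theorem A

Necessity is Lemma 1. For sufficiency we apply Lemma 2. In both parts we include the tests $(F,\varnothing)$ where $F$ is a single element or a single generic tuple of one relation. For graphs these are $K_1$ and $K_2$. Passing these tests means having the same sizes.

**Part 1.** Let $P$ be a single loop, and add the test of Proposition 3 for each $C\in\mathcal S$. Equivalent structures pass all tests. If $(C,D)$ passes them all, then $C\sim D$. Every structure along a chain witnessing this has a loop, and so does every multiplier $E$. Multiplicativity gives $C\equiv D$.

**Part 2.** Let $P$ range over $K_2$ and the odd cycles, including the loop when loops are allowed. Add the test of Proposition 3 for each $P$ and each finite $C$ with $P\to C$.

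The condition $P\to A$ is $\equiv$-invariant. Hence equivalent graphs pass every test: either (b) applies, or by (a) both homomorphism sets are empty.

Conversely, suppose $(C,D)$ passes all tests. Then $C$ and $D$ have the same sizes and, by (a), the same odd girth. If they are edgeless, they are isomorphic. If they have loops, (c) and multiplicativity give $C\equiv D$. If they are bipartite with an edge, then
$$C+C\cong K_2\times C\equiv K_2\times D\cong D+D,$$
so $C\equiv D$.

In the remaining case, $P\times C\sim P\times D$ for a cycle $P$ with vertices $0,\dots,2m$, where $m\ge1$. We must cancel $P$.

Let $E$ be a graph over $P$ with fibres $E_i$. For odd $i$, $u\in E_{i-1}$ and $u'\in E_{i+1}$, write $u\leadsto u'$ if they have the same nonempty neighbourhood in $E_i$. Let $\Delta E$ be the digraph on $E_0$ with an arc $u\to v$ whenever there is a chain
$$u=u_0\leadsto u_2\leadsto\dots\leadsto u_{2m}$$
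with $u_{2m}$ adjacent to $v$.

In $E\times A$, we have $(u,a)\leadsto(u',a')$ exactly when $u\leadsto u'$ and $N(a)=N(a')\ne\varnothing$. Hence $\Delta(E\times A)=\Delta E\times A$. Since $\Delta P$ is a loop, $\Delta(P\times C)=C$.

Apply $\Delta$ to a chain witnessing $P\times C\sim P\times D$. We obtain a chain from $C$ to $D$ of isomorphisms and steps from $\Delta E\times A$ to $\Delta E\times B$, where $A\equiv B$ both have an edge. If $\Delta E\times A$ is symmetric, then so are $\Delta E$ and $\Delta E\times B$. By induction along the chain, every multiplier is a graph. Multiplicativity gives $C\equiv D$. ∎

## 5. Linear-algebraic logic on graphs

The logic $\mathrm{LA}^k(Q)$ is infinitary $k$-variable logic with counting quantifiers and *matrix quantifiers*. A matrix quantifier binds $2\ell\le k$ distinct variables in finitely many formulas. It reads them as $A^\ell\times A^\ell$ zero-one matrices over $\mathbb F_p$, where $p\in Q$. It may test any property of these matrices that is invariant under simultaneous similarity. The remaining variables are parameters.

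The game of [4, 9] has no separate counting move: counting is simulated by diagonal matrices, using a spare variable. Our results on Kleisli isomorphism also hold under that convention. One simply omits condition (C) below.

A map $S$ *intertwines* corresponding matrices $M,M'$ if $SM=M'S$. If two parameter tuples have the same type, then for each applicable $\ell$ and $p$ a single invertible map intertwines all matrices definable from them.

We use the following criterion for equivalence. Let $W\subseteq A^k\times B^k$ be a nonempty set of pairs with equal atomic types. Call zero-one functions $f$ on $A^k$ and $g$ on $B^k$ *compatible* if $f(\bar a)=g(\bar b)$ whenever $(\bar a,\bar b)\in W$. Suppose that every pair in $W$ satisfies:

- **(C)** For each position, there is a bijection $A\to B$ such that substituting corresponding elements in that position stays within $W$.
- **(M)** For each list of $2\ell$ positions and each $p\in Q$, one invertible map over $\mathbb F_p$ intertwines the matrices obtained by varying those positions in every compatible pair $f,g$.

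By induction, every formula defines a compatible pair. So $A$ and $B$ are equivalent.

**Lemma 5.** Over any signature, $\mathrm{LA}^k(Q)$-equivalence is multiplicative.

*Proof.* Let $A\equiv B$. Let $W$ pair $(\bar a,\bar z)$ with $(\bar b,\bar z)$ whenever $\bar a$ and $\bar b$ have the same type. Since $A$ and $B$ realise the same types, fixing $\bar z$ in a compatible pair leaves a pair of relations defined by one formula. So if $S$ intertwines the definable matrices of $A$ and $B$, then $S\otimes1$ gives (M). For (C), take the product of a type-preserving bijection with the identity of $Z$. ∎

**Lemma 6.** Let $k\ge4$. If the graphs $C+C$ and $D+D$ are $\mathrm{LA}^k(Q)$-equivalent, then so are $C$ and $D$.

*Proof.* In this proof, *type* refers to the fragment whose matrix quantifiers bind fewer than $k$ variables. The *local type* of a tuple within one component is its type in that component. The *profile* of a tuple is the partition of its positions by components, together with the local type of each part.

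*Step 1: matching components.* Lying in the same component is definable with three variables. Local types are therefore definable: relativise each quantifier to the component of a variable that it does not bind. To relativise a matrix quantifier, add the diagonal projection onto that component's tuples as one more matrix.

A component's type determines its order. Counting vertices by the type of their component shows that $C$ and $D$ have equally many components of each type. Write $C=\sum C_i$ and $D=\sum D_i$, with $C_i$ and $D_i$ of the same type.

Let $W$ pair the $k$-tuples with equal profiles. Both graphs realise the same profiles, so for (M) it suffices to intertwine the indicator matrices of profiles. Condition (C) follows by taking a union of componentwise bijections. Fix $\mathbb F=\mathbb F_p$ with $p\in Q$.

*Step 2: representations.* For a graph $X$ and $0\le j\le\ell$, put
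$$M_X(j)=\bigoplus_{Y\text{ a component of }X}\mathbb F^{Y^j}.$$
Each local type $\tau$ of $(j+j')$-tuples has an indicator matrix $\chi_\tau:M_X(j')\to M_X(j)$. For $j=j'=0$, this is the projection onto the components of a given type. Thus $M_X$ is a finite-dimensional quiver representation. For connected $X$ we also allow types over parameters.

An invertible map $S$ on $\ell$-tuples that intertwines all definable matrices induces an isomorphism of these representations. For $j\ge1$, identify $M_X(j)$ with a definable coordinate subspace by repeating the last entry, and restrict $S$ to it.

For degree $0$, let $\Sigma:M_X(1)\to M_X(0)$ sum over each component. Then $\Sigma$ is surjective, $\Sigma^{\mathsf T}$ is injective, and $\Sigma^{\mathsf T}\Sigma$ is definable. So $S$ induces an invertible map in degree $0$ that intertwines $\Sigma$ and $\Sigma^{\mathsf T}$. Every $\chi_\tau$ becomes definable after composing its degree-$0$ ends with these maps, so it is intertwined too.

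*Step 3: the case $2\ell<k$.* A *monomial* $g$ consists of a permutation $\kappa$ and homomorphisms $g_i:M_{C_i}\to M_{D_{\kappa(i)}}$ that equal $1$ in degree $0$.

The space $\mathbb F^{C^\ell}$ is a direct sum, over assignments of positions to components, of spaces $\bigotimes_iM_{C_i}(j_i)$. Each block of a profile matrix is zero or a tensor product of maps $\chi_\tau$. So the tensor products of the $g_i$ define a map $\hat g$ that intertwines all profile matrices.

Suppose $2\ell<k$. Choose a type-preserving $\kappa$ that matches the components of corresponding parameters. Step 2 and rescaling give invertible $g_i$, and then $\hat g$ proves (M).

*Step 4: the case $2\ell=k$.* There are now no parameters. Step 2 gives $M_C\oplus M_C\cong M_D\oplus M_D$, so $M_C\cong M_D$ by the Krull–Schmidt theorem.

Decompose each $M_{C_i}$ and $M_{D_i}$ into indecomposables. Exactly one summand of each is nonzero in degree $0$. Matching isomorphic summands, rescaling, and renumbering the $D_i$, we obtain an isomorphism $T:M_C\to M_D$ that is the identity in degree $0$. Corresponding components still have equal types.

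Write $M^-$ and $T^-$ for the restrictions to degrees below $\ell$, and consider monomials between these restrictions. By Step 3, invertible monomials exist for every type-preserving $\kappa$. Let $g^0$ be one with $\kappa=\mathrm{id}$.

Each block $M^-_{C_i}\to M^-_{D_j}$ of $T^--g^0$ vanishes in degree $0$. It vanishes altogether unless $C_i$ and $D_j$ have the same type. A nonzero block is therefore a difference of two monomials: take a monomial with $\kappa(i)=j$ and add the block to its $i$th map. Hence $T^-$ is a linear combination $\sum_t a_tg_t$ of monomials.

Decompose $\mathbb F^{C^\ell}=M_C(\ell)\oplus L_C$, where $L_C$ is spanned by the tuples meeting several components. Each $g_t$ induces $\hat g_t:L_C\to L_D$, since only degrees below $\ell$ occur there.

We can choose the combination so that $\hat T=\sum_ta_t\hat g_t$ is invertible. Indeed, the maps $g\oplus\hat g$, for monomials from $C$ to itself, span a finite-dimensional unital algebra. It surjects onto the algebra spanned by the $g$, in which $(g^0)^{-1}T^-$ is a unit. Units lift along surjections of finite-dimensional algebras, so we lift this unit and compose with $g^0$.

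It remains to check that $T(\ell)\oplus\hat T$ intertwines every profile matrix.

- From $L_C$ to $L_C$, each $\hat g_t$ does so by Step 3.
- From $M_C(\ell)$ to itself, the matrix is $\chi_\tau$ or $\chi_\tau(J-1)\chi_{\tau'}$, where $J$ is the all-ones matrix in degree $0$. Both are intertwined by $T$.
- From $M_C(\ell)$ to $L_C$, the matrix factors as $\chi'\chi_\tau$ through some $M_C(j)$ with $j<\ell$. Here $\chi'$ inserts the row entries lying in other components. Every monomial satisfies $\hat g\chi'=\chi'g$, so $\hat T\chi'\chi_\tau=\chi'T\chi_\tau=\chi'\chi_\tau T$.
- From $L_C$ to $M_C(\ell)$, use the transposed factorisation.

This proves (M). ∎

**Proof of Theorem B.** Sizes and odd girth are definable in three-variable counting logic. By Lemmas 5 and 6, Theorem A applies.

For the second assertion, add the test $(T+\omega K_1,\varnothing)$ for each finite graph $T$ of treewidth less than $k$. Here $\omega K_1$ is a countably infinite edgeless graph. The number of homomorphisms from this test to a finite $A$ is $0$, $1$ or $2^{\aleph_0}$. It depends only on $|A|$ and on whether $T\to A$, which is expressible with $k$ variables. So the captured relation is unchanged.

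A Kleisli morphism $A\to B$ now forces every such $T$ that maps to $A$ to map to $B$. Conversely, assume this condition. The graphs $K_1$, $K_2$ and the cycles have treewidth at most $2$. By Proposition 3(a), every test with a homomorphism to $A$ therefore has a homomorphism to $B$ whose pattern is all of $\mathcal N$. Constant functions $\Phi$ give a Kleisli morphism. By [12], the condition holds exactly when Duplicator wins the existential $k$-pebble game. ∎

## 6. Proof of Theorem C

Fix $p\in Q$. We use a variant of the Cai–Fürer–Immerman construction [13], with an extra product factor that hides the twist in characteristic $p$.

Let $e$ range over the six two-element subsets of $\{1,2,3,4\}$, and fix one of them, $e_0$. Put $U=\{1,\dots,k+2\}$ and $U_e=e\cup\{5,\dots,k+2\}$. We use a unary symbol $O$ and $k$-ary symbols $R_e$, whose arguments are indexed by $U_e$ in increasing order. Any other symbols are interpreted as empty.

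Let $V$ be the group of arrays $(v_{u,e})_{e,\,u\in U_e}$ over $\mathbb F_p$ such that $\sum_{e:\,u\in U_e}v_{u,e}=0$ for every $u$. For $t\in\{0,1\}$, put $t_{e_0}=t$ and $t_e=0$ for $e\ne e_0$. Define the following structures.

- $G$ has universe $U$, and $R_e$ contains only the tuple $U_e$.
- $B_t$ has universe $V$, and $(v^u)_{u\in U_e}\in R_e$ if and only if $\sum_uv^u_{u,e}=t_e$.
- $Z$ has universe $Y=(\mathbb Z/(p+1))^6$, with coordinates indexed by the sets $e$. We put $(y^u)_{u\in U_e}\in R_e$ if and only if $\sum_uy^u_e\ne0$.
- $X_t$ has universe $V\sqcup O$, where $O=\{(u,e,a):u\in e,\ a\in\mathbb F_p\}$. The element $(u,e,a)$ has $(u,e)$-coordinate $a$ and no other coordinates. We put $(x^u)_{u\in U_e}\in R_e$ if and only if all $x^u_{u,e}$ are defined and sum to $t_e$.

In $G$, $B_t$ and $Z$, the predicate $O$ holds everywhere. Put
$$H_t=G\times B_t\times Z,\qquad D_t=G\times X_t.$$
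Theorem C follows from the next three lemmas.

**Lemma 7.** For every comonad $\mathbb T$, if $H_0\cong_{\mathbb T}H_1$ then $D_0\cong_{\mathbb T}D_1$. This also holds with $I$ added.

*Proof.* Let $h$ be as in Lemma 1. There are homomorphisms $G\to B_0$ and $G\to Z$, hence $G\to H_0$. There is also the projection $H_1\to B_1$. So $hH_0\cong hH_1$ yields a morphism $s:hG\to hB_1$.

The group $V$ acts on the universe of $X_t$ by coordinatewise addition. Addition is a homomorphism $B_1\times X_0\to X_1$, and subtraction is a homomorphism $B_1\times X_1\to X_0$. Since $h$ preserves products, the maps
$$(g,x)\mapsto(g,x+s(g)),\qquad(g,x)\mapsto(g,x-s(g))$$
are inverse isomorphisms between $hD_0$ and $hD_1$. Expansion by $I$ preserves products, so the same argument applies there. ∎

**Lemma 8.** $D_0$ and $D_1$ are distinguished by a $k$-variable sentence with one $\mathbb F_p$-rank quantifier.

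*Proof.* Let $\bar z$ be a $(k-2)$-tuple satisfying $\exists x\exists y\,R_{e_0}(x,y,\bar z)$. These tuples are exactly the $((u,z^u))_{u\ge5}$ with $z^u\in V$. Put $c_e=t_e-\sum_{u\ge5}z^u_{u,e}$, so that $\sum_ec_e=t$. Consider the matrix with rows $x$ and columns $y$ defined by
$$O(y)\wedge\Big(x=y\vee\bigvee_e\big(R_e(x,y,\bar z)\vee R_e(y,x,\bar z)\big)\Big).$$

We compute its kernel on the columns in $O$. A kernel vector vanishes at $(u',(u,e,a))$ when $u'\ne u$. Write $g_{u,e}(a)$ for its value at $(u,(u,e,a))$. The remaining rows are equivalent to
$$g_{u,e}(a)+g_{w,e}(c_e-a)=0\quad(e=\{u,w\}),\qquad\sum_{e\ni u}g_{u,e}(v_{u,e})=0\quad(u\le4,\ v\in V).$$

The second equation has the form $g_1(a)+g_2(b)+g_3(-a-b)=0$. Comparing $(a+1,b)$ with $(a,b+1)$ shows that the three functions are affine with a common slope. The first equation makes all slopes equal. So the solutions are $g_{u,e}(a)=\mu a+\nu_{u,e}$, subject to
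$$\sum_{e\ni u}\nu_{u,e}=0,\qquad\nu_{u,e}+\nu_{w,e}=-\mu c_e.$$

The first condition defines an $8$-dimensional space. The map $\nu\mapsto(\nu_{u,e}+\nu_{w,e})_e$ sends it onto the $5$-dimensional space of zero-sum vectors, since its image is spanned by differences of adjacent edges of $K_4$. So a slope $\mu$ occurs exactly when $\mu t=0$.

The kernel therefore has dimension $4$ if $t=0$ and $3$ if $t=1$, for every such $\bar z$. The required sentence says that some such $\bar z$ gives the smaller rank. ∎

**Lemma 9.** $H_0$ and $H_1$ are $\mathrm{LA}^k(Q')$-equivalent for every set $Q'$ of primes.

*Proof.* Both structures have universe $U\times\Gamma$, where $\Gamma=V\times Y$. Call the $U$-coordinate the *sort*. For constants $\mathbf c=(c_e,c'_e)_e$, let $H^{\mathbf c}$ be the structure on this universe in which $R_e$ is given, on tuples of sorts $U_e$, by
$$\sum_uv^u_{u,e}=c_e\quad\text{and}\quad\sum_uy^u_e\ne c'_e.$$
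Both $H_t$ have this form. Translating sorts by elements of $\Gamma$ gives isomorphisms between structures of this form.

The *colour* of a $k$-tuple records its sorts and its equalities. If its set of sorts is some $U_e$, the colour also records whether the tuple, put in order, lies in $R_e$. All $H^{\mathbf c}$ realise the same colours. Let $W$ pair tuples of equal colour. Condition (C) holds because each map $(v,y)\mapsto(v_{u,e},y_e)$ is a surjective group homomorphism.

*Reduction.* For (M), fix a prime field $\mathbb F$ and $k-2\ell$ parameters. We must intertwine the indicator matrices of colours. If two parameters share a sort, only sorts and equalities matter, and a sort-preserving bijection that matches the parameters suffices.

Otherwise, translate so that all parameters have $\Gamma$-coordinate $0$. Let $U_0$ be their set of sorts. By transitivity of similarity, it suffices to change the constants at one $e$ at a time. If $U_0\not\subseteq U_e$, no matrix changes. So assume $U_0\subseteq U_e$, and choose $u_0\in U_e\setminus U_0$.

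Translating the coordinate $y_e$ of sort $u_0$ changes only $c'_e$. It remains to handle a change of $c_e$. Let $\tau$ be a translation of sort $u_0$ by an element of $V$ that takes the old $R_e$ to the new one.

*Projections.* Write $r_{e'}$ for the indicator function of the old $R_{e'}$. Write $\mathrm{av}_\Lambda$ for averaging over a subgroup $\Lambda\le\Gamma$. For $u\in U_e$, define an operator $\Pi_u$ on $\mathbb F^\Gamma$, and a function $f_0$, as follows.

- If $\operatorname{char}\mathbb F=p$, put $\Pi_u=1-\mathrm{av}_{Y_e}$, where $Y_e$ is the $e$-th factor of $Y$, of order $p+1$. Put $f_0=0$.
- Otherwise, put $\Pi_u=\mathrm{av}_{\{v\in V:\,v_{u,e}=0\}}-\mathrm{av}_V$. Let $f_0$ be $1/p$ times the indicator of $\sum_uy^u_e\ne c'_e$.

Each $\Pi_u$ is a symmetric idempotent that commutes with translations. Put $f=r_e-f_0$. Acting on the argument of sort $u$,
$$\Pi_uf=f,\qquad\Pi_uf_0=\Pi_u1=0,\qquad\Pi_ur_{e'}=0\quad(e'\ne e,\ u\in U_{e'}).\tag{6}$$
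In characteristic $p$, this holds because averaging $r_e$ over $Y_e$ produces the factor $p/(p+1)=0$, while $r_{e'}$ does not depend on $y_e$. In other characteristics, the two averages of $r_e$ are $r_e$ and $f_0$. The two averages of $r_{e'}$ agree: since $u$ lies in a third set $U_{e''}$, the coordinate $v_{u,e'}$ is uniformly distributed on both subgroups.

*The intertwiner.* Decompose the space on $\ell$-tuples into blocks according to the sequence of sorts. Call a block *special* if its sorts are distinct members of $U_e\setminus U_0$ and include $u_0$. Let $\Pi$ be the tensor product of the corresponding $\Pi_u$ on special blocks, and zero on the others. Put
$$S=1+(\tau-1)\Pi,\qquad\text{so that}\qquad S^{-1}=1+(\tau^{-1}-1)\Pi.$$
Each colour matrix is supported on one pair of blocks. There are three cases.

1. *The set of sorts is $U_{e'}$ with $e'\ne e$.* The matrix has entries $r_{e'}$ or $1-r_{e'}$ in both structures. By (6), $\Pi$ annihilates it on both sides, so it commutes with $S$.

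2. *The set of sorts is $U_e$.* Exactly one of the two blocks is special, and the all-ones matrix commutes with $S$. Note that $f_0$ is invariant under $\tau$. If the row block is special, then $S(f+f_0)=\tau f+f_0$, which is the new matrix of $R_e$. If the column block is special, the new matrix is $f\tau^{-1}+f_0$, and $(f\tau^{-1}+f_0)S=f+f_0$. In both cases $S$ is the identity on the other block.

3. *Any other sorts.* The matrix is the same in both structures. It is a linear combination of matrices defined by conjunctions of equalities between variables and parameters of equal sort. Consider one of these, with at least one block special. A variable on a special side can be equated only with variables on the other side. If the equalities match the two sides perfectly, the matrix permutes tensor factors between special blocks and commutes with $S$. Otherwise, each special side has a variable occurring in no equality. Then $\Pi$ annihilates the matrix on both sides by (6).

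Thus $S$ intertwines all colour matrices, which proves (M). ∎

Lemmas 7–9 also exclude a comonad for every logic lying between $k$-variable first-order logic with $\mathbb F_p$-rank quantifiers and $\mathrm{LA}^k$ over all primes.
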